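\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[A short proof of uniform bounds]{A short proof of uniform bounds for $\GL(3)\times\GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's subconvexity theorem for $\GL(3)\times\GL(2)$ $L$-functions, which is uniform in the $\GL(2)$ spectral parameter and in $t$. Let $\phi$ and $f$ be Hecke--Maass cusp forms for $\SL(3,\mathbb Z)$ and $\SL(2,\mathbb Z)$, and put $T=t_f+|t|$ and $T'=\max(1,|t_f-|t||)$. We show that
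\[
 L(1/2+it,\phi\times f)\ll_{\phi,\eps}T^{\eps}\big((TT')^{27/40}+T^{5/6}T'^{1/2}\big).
\]
This contains every case of Huang's theorem, and widens its range of subconvexity from $T'\ge T^{3/5+\eps}$ to $T'\ge T^{1/3+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subconvexity bound for an $L$-function saves a power of the conductor over the estimate that the functional equation gives on the critical line. In degrees one and two such bounds are known in all aspects \cite{MV}. In higher degree good exponents often come from the delta method, at the price of long computations with oscillatory integrals and character sums. We show that for $\GL(3)\times\GL(2)$ $L$-functions, in the $\GL(2)$ spectral and $t$ aspects, most of these computations can be avoided.

Fix a Hecke--Maass cusp form $\phi$ for $\SL(3,\mathbb Z)$, with Fourier coefficients $A(r,n)$ and $A(1,1)=1$. Let $f$ vary over the Hecke--Maass cusp forms for $\SL(2,\mathbb Z)$, and write $\lambda_f(n)$ for its Hecke eigenvalues and $t_f>0$ for its spectral parameter. We study the entire function given for $\Re s>1$ by
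\[
 L(s,\phi\times f)=\sum_{r,n\ge1}\frac{A(r,n)\lambda_f(n)}{(r^2n)^s}.
\]
For $t\in\mathbb R$ put
\[
 T=t_f+|t|,\qquad T'=\max\big(1,\big|t_f-|t|\big|\big).
\]
The analytic conductor at $1/2+it$ has size $(TT')^3$, so the convexity bound is $(TT')^{3/4+\eps}$.

For self-dual $\phi$ and $t=0$, convexity was first broken by Li \cite{Li}, using a first moment and the non-negativity of central values. Munshi \cite{Munshi} treated general $\phi$ in the $t$ aspect by the delta method, and Lin and Sun \cite{LinSun} lowered his exponent to $27/20$. Kumar \cite{Kumar} carried the method over to the spectral aspect. Huang \cite[Theorem 1.1]{Huang} then allowed $t$ and $t_f$ to vary together, and proved \eqref{eqn:Huang} below. Very recently Han \cite{Han} obtained the stronger bound $t_f^{9/7+\eps}$ at $t=0$, and remarked that the method should also give $T^{9/7+\eps}$ for all $t$.

Our purpose is to give a simple proof of Huang's theorem. The argument yields somewhat more.

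\begin{theorem}\label{thm:main}
For all $f$, all $t\in\mathbb R$ and all $\eps>0$ we have
\begin{equation}\label{eqn:main}
 L(1/2+it,\phi\times f)\ll_{\phi,\eps}T^{\eps}\big((TT')^{27/40}+T^{5/6}T'^{1/2}\big).
\end{equation}
Consequently
\begin{equation}\label{eqn:Huang}
 L(1/2+it,\phi\times f)\ll_{\phi,\eps}
 \begin{cases}
  T^{7/8+\eps}\,T'^{19/40}&\text{if }T'\ge T^{5/6},\\
  T^{57/56+\eps}\,T'^{17/56}&\text{if }T^{3/5}\le T'\le T^{5/6},\\
  T^{27/20+\eps}&\text{in all cases}.
 \end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{eqn:main} is subconvex for $T'\ge T^{1/3+\eps}$, whereas \eqref{eqn:Huang} needs $T'\ge T^{3/5+\eps}$. For $T'\asymp T$ the two agree, and at $t=0$ both are weaker than Han's bound.
\end{remark}

\begin{remark}\label{rem:credit}
The outline of the proof (a delta symbol, two Voronoi formulas, and Cauchy's inequality in the dual $\GL(3)$ variable) is Munshi's \cite{Munshi}, as is the observation that the character sum is essentially an additive character. As in \cite{Aggarwal,LinSun,Huang}, there is no separate conductor lowering step. The device of scaling the delta symbol with $r$, so that the character sum becomes exactly an additive character, is in Han \cite[Lemma 2.10 and Proposition 4.1]{Han}. Working with Dirichlet series that keep the variable $r$ is in the spirit of Blomer and Khan \cite{BK}. The hybrid large sieve was applied to moments of these $L$-functions by Young \cite{Young1}.
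\end{remark}

\begin{remark}
Three things make the proof simpler than those of \cite{Huang} and \cite{Han}.
\begin{enumerate}
\item We separate variables in the delta symbol by a Mellin transform instead of a Fourier transform. The whole archimedean kernel is then one integral of gamma factors. This replaces a chain of stationary phase expansions, and no Bessel functions occur.
\item We never compute the phase of the kernel. It is a Legendre transform, and all that we need is the size of its second and third derivatives.
\item After Cauchy's inequality we use the first and second derivative tests for exponential sums, and the spacing of Farey fractions. There is no Poisson summation, and no congruence counting problem to solve afterwards. The degenerate ranges all follow from the large sieve.
\end{enumerate}
We use no lemma proved in either of those papers.
\end{remark}

\subsection{Sketch of the proof}
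Suppose that $T'\asymp T$. The critical case is a smooth sum $S(N)$ of $A(r,n)\lambda_f(n)(r^2n)^{-it}$ over $r^2n\asymp N=T^3$. We apply a delta symbol with moduli up to $Q=(N/K)^{1/2}$, and then both Voronoi formulas. The generic part of the result is
\[
 \sum_{q\asymp Q}\ \sum_{\substack{m\le Rq\\ (m,q)=1}}\ \sum_{n\le Y}
 \frac{q^{1/2}\lambda_f(m)A(n,1)}{(mn)^{1/2}}\,e\Big(\frac{n\bar m}{q}\Big)
 \int_{\tau\asymp K}\Big(\frac n{mq}\Big)^{i\tau}e^{-i\vartheta(\tau)}\dd\tau,
\]
where $R=QT^2/N$, $Y=N^{1/2}K^{3/2}$, and $e^{-i\vartheta}$ is a product of gamma factors. The parameters $t$ and $t_f$ play no further role, because $\vartheta''(\tau)\sim3/\tau$ as long as $K$ is small compared with $T'$.

The integral has size $K^{1/2}$ and a phase of size $K$. After Cauchy's inequality in $n$, two pairs $(m,q)$ and $(m',q')$ give an exponential sum that is $O(K^{1/2}\|\bar m/q-\bar m'/q'\|^{-1})$. The fractions are $Q^{-2}$-spaced and each occurs about $R$ times. Adding the diagonal, we find that $|S(N)|^2/N$ is at most about
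\[
 Y+K^{1/2}RQ^2=T^{3/2}K^{3/2}+T^{7/2}K^{-1}.
\]
At $K=T^{4/5}$ this is $O(T^{27/10})$, as required.

\subsection{Plan for this paper}
Section \ref{sec:prelim} collects the standard tools and states the estimate for $S(N)$. Sections \ref{sec:delta} and \ref{sec:Voronoi} transform $S(N)$ into bilinear forms, which are bounded in \S\ref{sec:Cauchy}. The parameters are chosen in \S\ref{sec:proof}.

\medskip
\textbf{Notation.}
We fix a small $\eps>0$ and assume, as we may, that $T$ is large in terms of $\phi$ and $\eps$. Implied constants may depend on $\phi$ and $\eps$. We write $X\lle Y$ if $|X|\ll T^{C\eps}Y$ for an absolute constant $C$. A quantity is \emph{negligible} if it is $O_M(T^{-M})$ for every $M$. We put $e(x)=e^{2\pi ix}$, and $b\sim P$ means $P/2<b\le P$. For a real number, $\|\cdot\|$ is the distance to $\mathbb Z$; for a sequence it is the $\ell^2$-norm. A star restricts a sum to reduced residue classes, $\bar a$ is the inverse of $a$, and $S(a,b;c)$ is the Kloosterman sum.

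\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms}
We have $A(n,r)=\overline{A(r,n)}$, and $\lambda_f(n)$ is real. The only coefficient bounds that we need are the Rankin--Selberg estimates
\begin{equation}\label{eqn:RS}
 \sum_{r^2n\le x}|A(r,n)|^2\ll x,\qquad \sum_{n\le x}|\lambda_f(n)|^2\ll t_f^{\eps}x;
\end{equation}
see \cite{Goldfeld} and \cite[Lemma 1]{Iwaniec}. The Langlands parameters $\mu_1,\mu_2,\mu_3$ of $\phi$ sum to zero, are permuted by $\mu\mapsto-\bar\mu$, and satisfy $|\Re\mu_k|<1/2$ \cite{JS}.

\subsection{The approximate functional equation}
By \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity,
\begin{equation}\label{eqn:AFE}
 L(1/2+it,\phi\times f)\lle 1+\sup_{1/2\le N\le T^\eps(TT')^{3/2}}\frac{|S(N)|}{N^{1/2}},
\end{equation}
where
\[
 S(N)=\sum_{r,n\ge1}A(r,n)\lambda_f(n)(r^2n)^{-it}\,V\Big(\frac{r^2n}{N}\Big).
\]
Here $V$ is smooth and supported in $[1,2]$. It may depend on $N$, $t$ and $f$, but $V^{(j)}\ll_j1$ uniformly. Cauchy's inequality and \eqref{eqn:RS} give the trivial bound $S(N)\lle N$. Theorem \ref{thm:main} will follow from the next estimate.

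\begin{proposition}\label{prop:S}
If $1/2\le N\le T^4$ and $2\le K\le T'$, then
\begin{equation}\label{eqn:S}
 \frac{|S(N)|^2}{N}\lle N^{1/2}K^{3/2}+\frac{N^{1/2}TT'}{K}+\frac{N}{K^{1/2}}+\frac{NK^2}{T'^2}.
\end{equation}
\end{proposition}

\subsection{Stirling's formula}
For $\kappa\in\{0,1\}$ put
\[
 \gamma_\kappa(s)=\pi^{s-1/2}\frac{\Gamma(\frac{1-s+\kappa}2)}{\Gamma(\frac{s+\kappa}2)},\qquad
 \gamma_{\phi,\kappa}(s)=\prod_{k=1}^3\gamma_\kappa(s-\mu_k),\qquad
 \gamma_{f,\kappa}(s)=\prod_\pm\gamma_\kappa(s\pm it_f).
\]
The last two functions are holomorphic for $\Re s\le1/2$ and have modulus one on $\Re s=1/2$. For fixed $\sigma<1$, Stirling's formula and its differentiated form give
\begin{align}
 \gamma_\kappa(\sigma+i\tau)&\ll_\sigma(1+|\tau|)^{1/2-\sigma},\label{eqn:St1}\\
 i\frac{\mathrm d^j}{\mathrm d\tau^j}\log\gamma_\kappa(\sigma+i\tau)&=(-1)^j(j-2)!\,\tau^{1-j}+O_{j,\sigma}(|\tau|^{-j})
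 \qquad(j\ge2,\ |\tau|\ge1).\label{eqn:St2}
\end{align}

\subsection{Summation formulas}
We state the Voronoi formulas as functional equations; see \cite{MS,GL}, and also \cite[\S4]{BK}. Let $\epsilon_f=\pm1$ be the parity of $f$, and put
\[
 \gamma_\phi^\pm=\tfrac12(\gamma_{\phi,0}\mp i\gamma_{\phi,1}),\qquad
 \gamma_f^+=\tfrac12(\gamma_{f,0}-\gamma_{f,1}),\qquad
 \gamma_f^-=\tfrac12\epsilon_f(\gamma_{f,0}+\gamma_{f,1}).
\]
The particular coefficients in these combinations will not matter.

\begin{lemma}\label{lem:Voronoi}
Let $c,r\ge1$ and $(a,c)=1$. The series on the left below converge absolutely for $\Re s>1$ and continue to entire functions of polynomial growth in vertical strips. For $\Re s<0$ the continuations satisfy
\begin{align*}
 \sum_{n\ge1}\frac{A(r,n)}{n^s}e\Big(\frac{an}c\Big)
 &=c\sum_\pm\gamma_\phi^\pm(s)\sum_{d\mid cr}\sum_{n\ge1}\frac{A(n,d)}{dn}\,S\Big(r\bar a,\pm n;\frac{cr}d\Big)\Big(\frac{d^2n}{c^3r}\Big)^s,\\
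 \sum_{m\ge1}\frac{\lambda_f(m)}{m^s}e\Big(-\frac{am}c\Big)
 &=c\sum_\pm\gamma_f^\pm(s)\sum_{m\ge1}\frac{\lambda_f(m)}{m}\,e\Big(\pm\frac{\bar am}c\Big)\Big(\frac m{c^2}\Big)^s.
\end{align*}
\end{lemma}

\subsection{The delta method}
We need only the divisor switching identity behind the method of Duke, Friedlander and Iwaniec \cite{DFI}; for versions like the following one, compare \cite{HB,Getz}. Fix an even, non-negative $U\in C_c^\infty((-1,1))$ with $U=1$ on $[-1/2,1/2]$. Put
\[
 F(x,y)=c_0(x^2-y^2)U(x)U(y),
\]
with $c_0$ chosen so that $\int_0^\infty F(x,0)\dd x=1$.

\begin{lemma}\label{lem:delta}
For $h\in\mathbb Z$ and any $X>0$,
\[
 \frac1X\sum_{\ell\ge1}\frac1\ell\sum_{c\mid\ell}\ \sideset{}{^\star}\sum_{a\bmod c}e\Big(\frac{ah}c\Big)F\Big(\frac\ell X,\frac h{\ell X}\Big)
 =\begin{cases}1+O(1/X)&\text{if }h=0,\\0&\text{if }h\ne0.\end{cases}
\]
\end{lemma}

\begin{proof}
The left side is $X^{-1}\sum_{\ell\mid h}F(\ell/X,h/\ell X)$. If $h\ne0$, the substitution $\ell\mapsto|h|/\ell$ changes its sign. If $h=0$, it is a Riemann sum for $\int_0^\infty F(x,0)\dd x$.
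\end{proof}

\subsection{Oscillatory integrals and sums}
Let $w$ be smooth and compactly supported in an interval on which the real function $\varphi$ satisfies $|\varphi''|\ge\lambda>0$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that
\begin{equation}\label{eqn:vdC}
 \int w(\tau)e^{i\varphi(\tau)}\dd\tau\ll\lambda^{-1/2}\int|w'(\tau)|\dd\tau .
\end{equation}
For sums we combine the two classical derivative tests.

\begin{lemma}\label{lem:sum}
Let $X\ge1$, $L>0$ and $\eta\in\mathbb R$. Let $\psi$ be a smooth real function on an interval $\mathcal X$ of length $O(X)$, with $\psi'\ll L/X$ and $|\psi''|\asymp L/X^2$. Then
\[
 \sum_{n\in\mathcal X}e(\eta n+\psi(n))\ll\min\Big(L^{1/2}+\frac X{L^{1/2}},\ \frac{1+L^{1/2}}{\|\eta\|}\Big).
\]
The second bound also holds, with $L=0$, when $\psi=0$.
\end{lemma}

\begin{proof}
The first bound is the second derivative test \cite[Theorem 2.2]{GK}. For the second let $\eta\notin\mathbb Z$. If $\|\eta\|\ge2\sup|\psi'|$, then $\eta+\psi'$ is monotone and stays at distance at least $\|\eta\|/2$ from $\mathbb Z$. The sum is then $O(1/\|\eta\|)$ by the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. Otherwise $X\ll L/\|\eta\|$, and the first bound implies the second.
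\end{proof}

\subsection{The large sieve}
For $H,P,Y\ge1$ and complex $\alpha_n$, Gallagher's hybrid large sieve (\cite{Gallagher}; see \cite[(3.19)]{Young2} for this additive form) is
\begin{equation}\label{eqn:LS}
 \sum_{q\le P}\ \sideset{}{^\star}\sum_{a\bmod q}\int_{-H}^H\Big|\sum_{n\le Y}\alpha_ne\Big(\frac{an}q\Big)n^{i\tau}\Big|^2\dd\tau\ll(Y+HP^2)\|\alpha\|^2 .
\end{equation}
If $m$ runs over a finite set for which the numbers $\log m$ are $R^{-1}$-spaced, the mean value theorem of Montgomery and Vaughan \cite{MoVa} gives
\begin{equation}\label{eqn:MVT}
 \int_{-H}^H\Big|\sum_m\beta_mm^{-i\tau}\Big|^2\dd\tau\ll(H+R)\|\beta\|^2 .
\end{equation}

\section{Applying the delta method}\label{sec:delta}

We begin the proof of Proposition \ref{prop:S}. If $K^3>N$, the trivial bound implies \eqref{eqn:S}. So assume that $K^3\le N$, and put
\[
 Q=(N/K)^{1/2}\ge2.
\]
In $S(N)$ replace $\lambda_f(n)(r^2n)^{-it}$ by the sum of $\lambda_f(m)(r^2m)^{-it}$ over $m=n$. Detect this condition by Lemma \ref{lem:delta} with $h=n-m$ and $X=Q/r$. By \eqref{eqn:RS}, the error term in the lemma contributes
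\[
 \ll\frac1Q\sum_{r^2n\le2N}r|A(r,n)\lambda_f(n)|
 \lle\frac{N^{1/2}}Q\Big(\sum_{r^2\le2N}r^2\cdot\frac N{r^2}\Big)^{1/2}\ll N^{3/4}K^{1/2},
\]
which is admissible for \eqref{eqn:S}. In the main term put $b=\ell r$ and $q=cr$, so that $q\mid b$ and $b\le Q$. The main term is then the sum, over the $O(\log T)$ values $P=Q,Q/2,Q/4,\dots$ with $P\ge1$, of
\[
 S(N,P)=\sum_{b\sim P}\frac1{bQ}\sum_{q\mid b}\sum_{cr=q}r^2\sideset{}{^\star}\sum_{a\bmod c}\ \sum_{m,n\ge1}
 \frac{A(r,n)\lambda_f(m)}{(r^2m)^{it}}\,e\Big(\frac{a(n-m)}c\Big)g_b\Big(\frac{r^2n}N,\frac{r^2m}N\Big),
\]
where
\[
 g_b(x,y)=V(x)F\Big(\frac bQ,\frac{N(x-y)}{bQ}\Big).
\]
It is enough to prove \eqref{eqn:S} for each $S(N,P)$. Put
\[
 B=\frac N{PQ}\ge K .
\]

On the support of $g_b$ we have $1\le x\le2$ and $|x-y|\le1/B\le1/2$. Hence the function
\[
 (\xi,\zeta)\longmapsto g_b(e^{\xi+\zeta/B},e^\xi)=V(e^{\xi+\zeta/B})\,F\Big(\frac bQ,\ \frac Pb\,e^\xi B(e^{\zeta/B}-1)\Big)
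\]
is supported in $|\xi|,|\zeta|\le2$, and each of its derivatives is uniformly bounded. Its transform
\[
 W_b(z_1,z_2)=\iint g_b(e^{\xi+\zeta/B},e^\xi)\,e^{z_1\xi+z_2\zeta}\dd\xi\dd\zeta
\]
is therefore entire, and for bounded $\Re z_1$, $\Re z_2$ it satisfies
\begin{equation}\label{eqn:W}
 \partial_{z_2}^jW_b(z_1,z_2)\ll_{j,M}(1+|z_1|+|z_2|)^{-M}.
\end{equation}
A change of variables shows that
\[
 \iint g_b(x,y)x^{s_1-1}y^{s_2-1}\dd x\dd y=B^{-1}W_b(s_1+s_2,s_1/B).
\]
Mellin inversion now gives
\begin{equation}\label{eqn:Mellin}
 S(N,P)=\sum_{b\sim P}\frac Pb\sum_{q\mid b}\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}
 W_b\Big(s_1+s_2,\frac{s_1}B\Big)N^{s_1+s_2-1}Z_q(s_1,s_2+it)\dd s_1\dd s_2,
\end{equation}
where
\[
 Z_q(s_1,s_2)=\sum_{cr=q}r^{2-2s_1-2s_2}\sideset{}{^\star}\sum_{a\bmod c}\ \sum_{n\ge1}\frac{A(r,n)}{n^{s_1}}e\Big(\frac{an}c\Big)\sum_{m\ge1}\frac{\lambda_f(m)}{m^{s_2}}e\Big(-\frac{am}c\Big).
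\]

\section{Applying Voronoi}\label{sec:Voronoi}

\subsection{The functional equation}
By Lemma \ref{lem:Voronoi}, $Z_q$ is entire and grows polynomially when the real parts of its arguments are bounded. The character sum in the next proof is the one evaluated in \cite[Proposition 4.1]{Han}.

\begin{lemma}\label{lem:FE}
For $\Re s_1,\Re s_2<0$ we have
\[
 Z_q(s_1,s_2)=\sum_{\pm_1,\pm_2}\gamma_\phi^{\pm_1}(s_1)\gamma_f^{\pm_2}(s_2)
 \sum_{m,n\ge1}\frac{q^{1/2}\lambda_f(m)A(n,d)}{(mn)^{1/2}}\,e\Big(\pm\frac{n\bar m_0}{q_0}\Big)
 \Big(\frac{d^2n}{q^3}\Big)^{s_1-\frac12}\Big(\frac m{q^2}\Big)^{s_2-\frac12},
\]
where $d=(m,q)$, $m=dm_0$, $q=dq_0$, and the sign $\pm$ is opposite to the product of $\pm_1$ and $\pm_2$.
\end{lemma}

\begin{proof}
Apply both formulas of Lemma \ref{lem:Voronoi}. The powers of $c$ and $r$ combine to $q^{2-3s_1-2s_2}$. As $cr=q$ and $a$ vary, $x=r\bar a$ runs exactly once over the residues modulo $q$. So the coefficient of $\gamma_\phi^{\pm_1}(s_1)\gamma_f^{\pm_2}(s_2)$ in $Z_q$ is
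\[
 q^{2-3s_1-2s_2}\sum_{d\mid q}\sum_{m,n\ge1}\frac{\lambda_f(m)A(n,d)}{dmn}(d^2n)^{s_1}m^{s_2}
 \sum_{x\bmod q}S\Big(x,\pm_1n;\frac qd\Big)e\Big(\pm_2\frac{xm}q\Big).
\]
On opening the Kloosterman sum, the sum over $x$ becomes
\[
 q\sideset{}{^\star}\sum_{\substack{y\bmod q/d\\ dy\equiv\mp_2m\bmod q}}e\Big(\pm_1\frac{n\bar y}{q/d}\Big).
\]
This vanishes unless $d=(m,q)$, and then it equals $q\,e(\pm n\bar m_0/q_0)$.
\end{proof}

\subsection{The dual sum}
Let $H,P,Y\ge1$ and $R>0$, and let $\vartheta$ be a smooth real function. By a \emph{bilinear form of size $(H,P,R,Y)$ and phase $\vartheta$} we mean a sum
\begin{equation}\label{eqn:B}
 \cB=\sum_{n\le Y}\sum_{q\le P}\sum_{\substack{m\le Rq\\(m,q)=1}}\alpha_n\beta_{m,q}\,e\Big(\pm\frac{n\bar m}q\Big)
 \int_{\mathbb R}w_q(\tau)\Big(\frac n{mq}\Big)^{i\tau}e^{-i\vartheta(\tau)}\dd\tau
\end{equation}
over positive integers $n,q,m$. Here $\alpha$ and $\beta$ are complex sequences, and the $w_q$ are smooth functions supported in $[-H,H]$ with $w_q^{(j)}(\tau)\ll_j(1+|\tau|)^{-j}$ for all $j\ge0$.

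\begin{lemma}\label{lem:dual}
In the notation of \S\ref{sec:delta}, put
\begin{equation}\label{eqn:YR}
 Y=\frac{P^3B^3}N=N^{1/2}K^{3/2},\qquad R=\frac{P(T+B)(T'+B)}N .
\end{equation}
Then $S(N,P)\lle1+\sum_d|\cB_d|$, where $d\le P$, $d^2\le T^\eps Y$, and $\cB_d$ is a bilinear form of size $(T^\eps B,\,P/d,\,T^\eps R,\,T^\eps Y/d^2)$. Its phase is given by
\begin{equation}\label{eqn:theta}
 e^{-i\vartheta(\tau)}=\gamma_{\phi,\kappa}(\tfrac12+i\tau)\,\gamma_{f,\kappa'}(\tfrac12+i(t+u-\tau))
\end{equation}
for some $\kappa,\kappa'\in\{0,1\}$ and some real $u$ with $|u|\le T^\eps$. Its coefficients $\alpha^{(d)}$, $\beta^{(d)}$ satisfy
\begin{equation}\label{eqn:norms}
 \sum_dd^{-2}\|\alpha^{(d)}\|^2\lle1,\qquad\sum_d\|\beta^{(d)}\|^2\lle P^2 .
\end{equation}
\end{lemma}

\begin{proof}
Move both contours in \eqref{eqn:Mellin} to real part $-1$, insert Lemma \ref{lem:FE}, and integrate term by term. This writes $S(N,P)$ as a linear combination, with bounded coefficients, of the eight sums
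\[
 \sum_{b\sim P}\frac Pb\sum_{q\mid b}\sum_{m,n\ge1}\frac{q^{1/2}\lambda_f(m)A(n,d)}{(mn)^{1/2}}\Big(\frac m{q^2}\Big)^{it}e\Big(\pm\frac{n\bar m_0}{q_0}\Big)\,\mathcal I
\]
indexed by $\pm$, $\kappa$ and $\kappa'$, where
\[
 \mathcal I=\iint W_b\Big(s_1+s_2,\frac{s_1}B\Big)\gamma_{\phi,\kappa}(s_1)\gamma_{f,\kappa'}(s_2+it)
 \Big(\frac{Nd^2n}{q^3}\Big)^{s_1-\frac12}\Big(\frac{Nm}{q^2}\Big)^{s_2-\frac12}\dd s_1\dd s_2 .
\]
The contours in $\mathcal I$ may be taken to be $\Re s_j=1/2-\nu_j$ for any fixed $\nu_1,\nu_2\ge0$. By \eqref{eqn:St1}, \eqref{eqn:W} and $q\le P$,
\[
 \mathcal I\ll B\Big(\frac{q^3B^3}{Nd^2n}\Big)^{\nu_1}\Big(\frac{q^2(T+B)(T'+B)}{Nm}\Big)^{\nu_2}
 \le B\Big(\frac Y{d^2n}\Big)^{\nu_1}\Big(\frac{Rq}m\Big)^{\nu_2}.
\]
Taking one $\nu_j$ large and the other equal to $2$, we see that the terms with $d^2n>T^\eps Y$ or $m>T^\eps Rq$ make a negligible contribution.

In the other terms take $s_1=\frac12+i\tau$ and $s_2=\frac12+i(u-\tau)$. The two powers in $\mathcal I$ combine to
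\[
 \Big(\frac{Nm}{q^2}\Big)^{iu}\Big(\frac n{m_0q_0}\Big)^{i\tau}.
\]
By \eqref{eqn:W} we may restrict to $|u|\le T^\eps$ and insert the factor $U(\tau/T^\eps B)$, with negligible error. Now fix the sign, $\kappa$, $\kappa'$ and $u$ for which the resulting sum is largest, and collect the terms with a given value of $d$. Apart from the factor $N^{iu}$, we obtain \eqref{eqn:B} in the variables $n,m_0,q_0$, with
\[
 \alpha^{(d)}_n=\frac{A(n,d)}{n^{1/2}},\qquad
 \beta^{(d)}_{m_0,q_0}=\frac{P\lambda_f(m)}{(mq)^{1/2}}\Big(\frac m{q^2}\Big)^{i(t+u)},
\]
and
\[
 w_{q_0}(\tau)=U\Big(\frac\tau{T^\eps B}\Big)\sum_{b\sim P,\ q\mid b}\frac qb\,W_b\Big(1+iu,\frac{1/2+i\tau}B\Big).
\]
The weights $q/b$ here have sum at most $2$, so \eqref{eqn:W} gives the required bounds for the derivatives of $w_{q_0}$. Finally, the two sums in \eqref{eqn:norms} are at most
\[
 \sum_{d^2n\le T^\eps Y}\frac{|A(n,d)|^2}{d^2n}\qquad\text{and}\qquad
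 P^2\sum_{q\le P}\frac1q\sum_{m\le T^\eps Rq}\frac{|\lambda_f(m)|^2}m,
\]
so \eqref{eqn:norms} follows from \eqref{eqn:RS}.
\end{proof}

\section{Applying Cauchy and van der Corput}\label{sec:Cauchy}

This section concerns a general sum \eqref{eqn:B} and involves no automorphic forms.

\begin{lemma}\label{lem:bilinear}
Let $\cB$ be a bilinear form of size $(H,P,R,Y)$ and phase $\vartheta$, where $H,P,R,Y$ are bounded by a fixed power of $T$.
\begin{itemize}
\item[(i)] We have $|\cB|^2\ll(Y+HP^2)(H+R)\,\|\alpha\|^2\|\beta\|^2$.
\item[(ii)] Suppose that
\begin{equation}\label{eqn:hyp}
 \vartheta^{(j)}(\tau)=3(-1)^j(j-2)!\,\tau^{1-j}\big(1+O_j(T^{-\eps})\big)\qquad(j\ge2,\ T^\eps\le|\tau|\le4H).
\end{equation}
Then
\[
 |\cB|^2\lle\big(HY+H^{1/2}(Y+HP^2)(1+R)\big)\|\alpha\|^2\|\beta\|^2 .
\]
\end{itemize}
\end{lemma}

\subsection{The large sieve bound}
Sorting $m$ into residue classes gives
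\[
 \cB\ll\sum_{q\le P}\ \sideset{}{^\star}\sum_{a\bmod q}\int_{-H}^H
 \Big|\sum_{n\le Y}\alpha_ne\Big(\pm\frac{an}q\Big)n^{i\tau}\Big|\,
 \Big|\sum_{\substack{m\le Rq\\ m\equiv\bar a\bmod q}}\beta_{m,q}m^{-i\tau}\Big|\dd\tau .
\]
Within one class the numbers $\log m$ are $R^{-1}$-spaced. Part (i) now follows from Cauchy's inequality, \eqref{eqn:LS} and \eqref{eqn:MVT}.

\subsection{The integral}
For (ii), apply a smooth partition of unity in $\tau$. One piece is supported in $|\tau|\le4T^\eps$, and it is admissible by (i) with $4T^\eps$ in place of $H$. There are $O(\log T)$ further pieces, and it suffices to treat one of them. We may thus assume that, for some $2T^\eps\le\Theta\le H$, all the $w_q$ are supported in $[\Theta,2\Theta]$ or all are supported in $[-2\Theta,-\Theta]$, and that $w_q^{(j)}\ll_j\Theta^{-j}$. Accordingly let $J=[\Theta/2,4\Theta]$ or $J=[-4\Theta,-\Theta/2]$.

By \eqref{eqn:hyp} we have $|\vartheta''|\asymp1/\Theta$ on $J$. So $\vartheta'$ maps $J$ bijectively onto an interval $I$ of length $O(1)$. For $y\in I$ define $\tau_y\in J$ and $\Phi(y)$ by
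\[
 \vartheta'(\tau_y)=y,\qquad\Phi(y)=y\tau_y-\vartheta(\tau_y).
\]
Then $\Phi'(y)=\tau_y$, and \eqref{eqn:hyp} gives
\[
 \Phi''(y)=\frac1{\vartheta''(\tau_y)}=\Big(\frac13+O(T^{-\eps})\Big)\tau_y,\qquad
 \Phi'''(y)=-\frac{\vartheta'''(\tau_y)}{\vartheta''(\tau_y)^3}=\Big(\frac19+O(T^{-\eps})\Big)\tau_y .
\]
In particular
\begin{equation}\label{eqn:Phi}
 |\Phi''|\asymp|\Phi'''-\Phi''|\asymp\Theta\qquad\text{on }I.
\end{equation}

\begin{lemma}\label{lem:kernel}
The integral $\int w_q(\tau)e^{i(y\tau-\vartheta(\tau))}\dd\tau$ is negligible for $y\notin I$. For $y\in I$ it equals $v_q(y)e^{i\Phi(y)}$, where $v_q(y)\ll\Theta^{1/2}$ and $v_q'(y)\ll\Theta^{1/2}$.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite[\S1.1]{Sogge}. If $y\notin I$, then $|y-\vartheta'(\tau)|\gg1$ on the support of $w_q$. Each integration by parts then saves a factor $\Theta\ge T^\eps$.

For $y\in I$ we take the stated equality as the definition of $v_q$. The bound for $v_q$ is \eqref{eqn:vdC}. Next write
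\[
 \vartheta'(\tau)-y=(\tau-\tau_y)\rho(\tau),\qquad\rho(\tau)=\int_0^1\vartheta''\big(\tau_y+\xi(\tau-\tau_y)\big)\dd\xi .
\]
On $J$ we have $|\rho|\asymp\Theta^{-1}$ and $\rho^{(j)}\ll_j\Theta^{-1-j}$. Using $\Phi'(y)=\tau_y$ and integrating by parts once, we get
\[
 e^{i\Phi(y)}v_q'(y)=\int i(\tau-\tau_y)w_q(\tau)e^{i(y\tau-\vartheta(\tau))}\dd\tau
 =\int\Big(\frac{w_q}\rho\Big)'(\tau)\,e^{i(y\tau-\vartheta(\tau))}\dd\tau .
\]
Since $(w_q/\rho)''\ll\Theta^{-1}$, this is $O(\Theta^{1/2})$ by \eqref{eqn:vdC}.
\end{proof}

\subsection{Cauchy's inequality}
By Lemma \ref{lem:kernel} we may drop the terms of \eqref{eqn:B} with $\log(n/mq)\notin I$, at the cost of a negligible multiple of $\|\alpha\|\|\beta\|$. Apply Cauchy's inequality in $n$ to what remains, open the square, and use $2|\beta_{m,q}\beta_{m',q'}|\le|\beta_{m,q}|^2+|\beta_{m',q'}|^2$. This gives
\begin{equation}\label{eqn:Gram}
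 |\cB|^2\ll\|\alpha\|^2\|\beta\|^2\Big(1+\max_{m,q}\sum_{m',q'}|G|\Big),
\end{equation}
where both pairs range as in \eqref{eqn:B}, and
\[
 G=\sum_{n\in\mathcal X}v_q\Big(\log\frac n{mq}\Big)\overline{v_{q'}\Big(\log\frac n{m'q'}\Big)}\,e(\eta n+\psi(n)).
\]
Here $\mathcal X$ is the interval of those $x\in[1,Y]$ for which $y=\log(x/mq)$ and $y'=\log(x/m'q')$ both lie in $I$, and
\[
 \eta=\pm\Big(\frac{\bar m}q-\frac{\bar m'}{q'}\Big),\qquad2\pi\psi(x)=\Phi(y)-\Phi(y').
\]

Suppose that $\mathcal X$ is not empty. Since $I$ has bounded length, we have $x\asymp X$ on $\mathcal X$ for some $1\le X\le Y$, and also
\[
 L:=\Theta|y-y'|=\Theta\Big|\log\frac{mq}{m'q'}\Big|\ll\Theta .
\]
Moreover
\[
 2\pi x\psi'(x)=\Phi'(y)-\Phi'(y'),\qquad2\pi x^2\psi''(x)=(\Phi''-\Phi')(y)-(\Phi''-\Phi')(y').
\]
By \eqref{eqn:Phi} and the mean value theorem, $\psi'\ll L/X$ and $|\psi''|\asymp L/X^2$. By Lemma \ref{lem:kernel}, the amplitude in $G$ has supremum and total variation $O(\Theta)$. Partial summation and Lemma \ref{lem:sum} therefore give
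\begin{equation}\label{eqn:G}
 G\ll\Theta\min\Big(Y,\ \Theta^{1/2}+\frac Y{L^{1/2}},\ \frac{\Theta^{1/2}}{\|\eta\|}\Big).
\end{equation}
We now fix $(m,q)$ and sum over $(m',q')$.

\subsection{The zero frequency}
If $\eta\in\mathbb Z$, then $q'=q$ and $m'=m+jq$ with $|j|\le R$, and so $L\ge\Theta|j|/R$. Use the first bound in \eqref{eqn:G} for $j=0$ and the second for $j\ne0$. These pairs contribute
\[
 \ll\Theta Y+\Theta\sum_{1\le j\le R}\Big(\Theta^{1/2}+\frac{YR^{1/2}}{(\Theta j)^{1/2}}\Big)
 \ll\Theta Y+\Theta^{3/2}R+\Theta^{1/2}YR .
\]

\subsection{The non-zero frequencies}
Distinct fractions with denominator at most $P$ are $P^{-2}$-spaced modulo one. Each of them equals $\bar m'/q'$ for at most $1+R$ pairs $(m',q')$. By the third bound in \eqref{eqn:G}, the pairs with $\eta\notin\mathbb Z$ contribute
\[
 \ll\Theta^{3/2}(1+R)\sum_{1\le j\le P^2}\frac{P^2}j\lle\Theta^{3/2}P^2(1+R).
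\]
Insert the last two estimates in \eqref{eqn:Gram} and use $\Theta\le H$. This proves Lemma \ref{lem:bilinear}(ii). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $Y$ and $R$ be as in \eqref{eqn:YR}. We first check that the phase \eqref{eqn:theta} satisfies \eqref{eqn:hyp}, with $H=T^\eps B$, whenever $B\le T'T^{-2\eps}$. In that case $|t+u-\tau\pm t_f|\ge T'/2$ for $|\tau|\le4H$. So for $j\ge 2$ and $T^\eps\le|\tau|\le4H$, formula \eqref{eqn:St2} gives
\[
 \vartheta^{(j)}(\tau)=3(-1)^j(j-2)!\,\tau^{1-j}+O_j\big(|\tau|^{-j}+T'^{1-j}\big),
\]
and \eqref{eqn:hyp} follows because $|\tau|\le4T'T^{-\eps}$.

Lemma \ref{lem:bilinear} now shows that the forms in Lemma \ref{lem:dual} satisfy $|\cB_d|^2\lle d^{-2}\Delta\|\alpha^{(d)}\|^2\|\beta^{(d)}\|^2$, where
\[
 \Delta=\begin{cases}BY+B^{1/2}(Y+BP^2)(1+R)&\text{if }B\le T'T^{-2\eps},\\ (Y+BP^2)(B+R)&\text{if }B>T'T^{-2\eps}.\end{cases}
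\]
By Cauchy's inequality in $d$ and \eqref{eqn:norms},
\[
 |S(N,P)|^2\lle1+P^2\Delta .
\]
Recall that
\[
 P\le Q,\qquad B\ge K,\qquad BP^2=NK/B\le N,\qquad Y=N^{1/2}K^{3/2}\le N .
\]
If $B\le T'T^{-2\eps}$, then $R\ll QTT'/N$ and $B^{1/2}P^2\le N/K^{1/2}$. Hence
\[
 \frac{P^2\Delta}N\ll Y+\frac N{K^{1/2}}(1+R)\ll N^{1/2}K^{3/2}+\frac N{K^{1/2}}+\frac{N^{1/2}TT'}K .
\]
If $B>T'T^{-2\eps}$, then $R\lle PB(T+B)/N=(T+B)/Q$, so that $B+R\lle B+T/Q$. Hence
\[
 \frac{P^2\Delta}N\lle Y+\frac{(BP^2)^2}N+QT\lle N^{1/2}K^{3/2}+\frac{NK^2}{T'^2}+\frac{N^{1/2}T}{K^{1/2}}.
\]
The last term is at most $N^{1/2}TT'/K$ because $K\le T'$. Thus \eqref{eqn:S} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $T'\le T^{1/3}$, then \eqref{eqn:AFE} and the trivial bound give
\[
 L(1/2+it,\phi\times f)\lle(TT')^{3/4}\le T^{5/6}T'^{1/2}.
\]
If $T'>T^{1/3}$, choose
\[
 K=\min\big((TT')^{2/5},\ T^{1/12}T'^{3/4}\big),
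\]
so that $2\le K\le T'$. The right side of \eqref{eqn:S} increases with $N$, so \eqref{eqn:AFE} gives
\[
 |L(1/2+it,\phi\times f)|^2\lle(TT')^{3/4}K^{3/2}+\frac{(TT')^{7/4}}K+\frac{(TT')^{3/2}}{K^{1/2}}+\frac{(TT')^{3/2}K^2}{T'^2}.
\]
The second term dominates the first and third because $K\le(TT')^{2/5}$. It dominates the fourth because $K^3\le T^{1/4}T'^{9/4}$. Its value is $\max((TT')^{27/20},T^{5/3}T')$. As $\eps$ is arbitrary, this proves \eqref{eqn:main}.

Since $T'\le T$, both terms in \eqref{eqn:main} are at most
\[
 T^{7/8}T'^{19/40}=T^{57/56}T'^{17/56}\,\big(T'/T^{5/6}\big)^{6/35}.
\]
This quantity never exceeds $T^{27/20}$, and it is at most $T^{57/56}T'^{17/56}$ when $T'\le T^{5/6}$. All three cases of \eqref{eqn:Huang} follow.
\end{proof}

\end{document}
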